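\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{The Optimal Decay Rate of Iterated Integrals of Branched Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boedihardjo proved that the iterated integral of a $\gamma$-branched rough
path along a tree $\tau$ is at most $C^{|\tau|}/\tau!^{\gamma}$, with a
constant that grows more than doubly exponentially in
$N=\lfloor1/\gamma\rfloor$. We show that the best constant is
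$((N+1)\gamma-1)^{-1/(N+1)}$, up to an absolute factor, in every dimension
$d\ge2$. More precisely, in dimension $d\ge7$ we determine the largest value
of the iterated integral for every tree and every $\gamma$, up to an absolute
factor per vertex. The rate $\tau!^{-\gamma}$ is attained on every tree
already in dimension two. The upper bound comes from a graded sewing argument,
and the lower bounds from the multiplicativity of the Mahler measure.
\end{abstract}

\maketitle

\section{Introduction}

Series expansions for controlled differential equations are governed by the
size of the iterated integrals of the driving path. For a Lipschitz path, the
integrals of order $n$ are bounded by $C^n/n!$. For a $\gamma$-H\"older path,
Lyons obtained the bound $C^n/n!^\gamma$, first for $\gamma>\frac12$
\cite{Lyons94} and then for geometric rough paths \cite{Lyons98}. Gubinelli's
branched rough paths \cite{Gub10} need not obey the chain rule, and their
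iterated integrals are indexed by rooted trees. We recall the definition, with
the Connes--Kreimer coproduct written out. A \emph{trunk} of a tree is a set of
vertices, possibly empty, that is closed under passing to the parent.

\begin{defn}[\cite{Gub10,HK}]
Let $0<\gamma\le1$. A \emph{$\gamma$-branched rough path} with $d$ labels is a
family of real numbers $X_{s,t}(\tau)$, indexed by $0\le s\le t\le1$ and by
rooted trees $\tau$ whose vertices are labelled from a set of size $d$. It is
extended multiplicatively to forests, and for each $\tau$ it satisfies
$|X_{s,t}(\tau)|\le C_\tau(t-s)^{\gamma|\tau|}$ and
\begin{equation}\label{chen}
X_{s,t}(\tau)=\sum_{\sigma\text{ trunk of }\tau}
X_{s,u}(\tau\setminus\sigma)X_{u,t}(\sigma),\qquad s\le u\le t .
\end{equation}
\end{defn}

Throughout the paper,
\[
N=\lfloor\gamma^{-1}\rfloor,\quad \eps=(N+1)\gamma-1\in(0,\gamma],\quad
\|X\|=\max_{1\le|\sigma|\le N}\sup_{s<t}
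\frac{|X_{s,t}(\sigma)|^{1/|\sigma|}}{(t-s)^\gamma}.
\]
Let $h(v)$ be the number of descendants of a vertex $v$, counting $v$ itself.
The tree factorial is $\tau!=\prod_vh(v)$. Settling a conjecture of Gubinelli,
Boedihardjo \cite[Theorem 4]{Boe} proved that
\begin{equation}\label{old}
|X_{s,t}(\tau)|\le\frac{\big(C\|X\|(t-s)^\gamma\big)^{|\tau|}}{\tau!^\gamma}
\end{equation}
with an explicit constant $C$, which exceeds $\eps^{-1}\exp(7(N+1)^{N+2})$.

As far as we know, \eqref{old} has remained the best estimate for individual
trees. The estimate of Curry, Ebrahimi-Fard, Manchon and Munthe-Kaas
\cite{CEMM} covers more general Hopf algebras but is weaker for branched rough
paths. Boedihardjo and Chevyrev \cite{BC} identified branched rough paths with
geometric ones over a larger space. Yang \cite{Yang} used such a transfer to
bound Taylor remainders, with constants depending on $\gamma$ and $d$. In the
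other direction, the path $x_t=t$ attains the rate in \eqref{old} when
$\gamma=1$. Lower bounds for the tensor signature are known for Brownian motion
\cite{BG} and for pure rough paths \cite{BGS,LG}.

We determine the order of $X_{s,t}(\tau)$ as a function of both $\tau$ and
$\gamma$. For a connected set of vertices $S$, let $h(S)$ be the value of $h$ at
the root of $S$. A \emph{block} is a connected set of exactly $N+1$ vertices,
and a \emph{packing} is a family of disjoint blocks. Let $m(\tau)$ be the
largest number of blocks in a packing of $\tau$, and put
\begin{equation}\label{W}
W_\gamma(\tau)=\max_{\text{packings }\cB}\
\prod_{B\in\cB}\frac1{\eps\,h(B)^{(N+1)\gamma}}
\prod_{v\notin\bigcup\cB}\frac1{h(v)^\gamma}.
\end{equation}
The empty packing is allowed, and $h(B)\ge h(v)$ for $v\in B$. Hence
\begin{equation}\label{Wbounds}
\frac1{\tau!^\gamma}\le W_\gamma(\tau)\le\frac{\eps^{-m(\tau)}}{\tau!^\gamma}
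\le\frac{\eps^{-|\tau|/(N+1)}}{\tau!^\gamma}.
\end{equation}

\begin{thm}\label{upper}
Let $0<\gamma\le1$ and let $X$ be a $\gamma$-branched rough path. For every
labelled tree $\tau$ and all $s\le t$,
\[
|X_{s,t}(\tau)|\le\big(45\,\|X\|\,(t-s)^\gamma\big)^{|\tau|}\,W_\gamma(\tau).
\]
\end{thm}

Only the number $45$ can be improved here. Let $M_{\gamma,d}(\tau)$ be the
supremum of $|X_{0,1}(\tau)|$ over all labellings of $\tau$ by $d$ labels and
all $\gamma$-branched rough paths with $\|X\|\le1$.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that, for every $0<\gamma\le1$ and
every tree $\tau$,
\begin{align}
M_{\gamma,d}(\tau)&\ge c^{|\tau|}\,W_\gamma(\tau)&&\text{if }d\ge7,\label{low7}\\
M_{\gamma,d}(\tau)&\ge c^{|\tau|}/\tau!^\gamma&&\text{if }d\ge2.\label{low2}
\end{align}
\end{thm}

\begin{cor}\label{best}
There is an absolute constant $c>0$ such that, for every $0<\gamma\le1$ and
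$d\ge2$, the smallest constant $C=C_{\gamma,d}$ for which \eqref{old} always
holds satisfies
\[
c\,\eps^{-1/(N+1)}\le C_{\gamma,d}\le45\,\eps^{-1/(N+1)}.
\]
\end{cor}

\begin{rem}
If $\gamma=1/N$, then $\eps=1/N$, and \eqref{old} holds with $C=60$ for all
$N$. The constant in \cite{Boe} exceeds $e^{840}$ already for
$\gamma=\frac12$.
\end{rem}

\begin{rem}
Two labels are needed in \eqref{low2}: for $d=1$ and $\frac12<\gamma<1$ we have
$X_{s,t}(\tau)=X_{s,t}(\bullet)^{|\tau|}/\tau!$. For $2\le d\le6$,
\eqref{low2} and \eqref{Wbounds} give \eqref{low7} with $c\,\eps^{1/(N+1)}$ in
place of $c$. We have not proved \eqref{low7} with an absolute constant in
these dimensions. The rough paths in Theorem \ref{lower} depend on $\tau$.
\end{rem}

\begin{example}
If $\tau$ is a path with $n=k(N+1)$ vertices, rooted at one end, then
$\tau!^\gamma W_\gamma(\tau)$ lies between $e^{-n}\eps^{-k}$ and $\eps^{-k}$.
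If $\tau$ is a root with $n$ leaves, corresponding to $\int x^n\,\dd y$, then
$m(\tau)\le1$. So as $\gamma\downarrow1/(N+1)$, the singular factor $1/\eps$
occurs once for every $N+1$ vertices of the first tree, and at most once in the
second. In \eqref{old} it occurs once per vertex.
\end{example}

\subsection{The strategy of proof}

The tree version of the neoclassical inequality of \cite{Lyons98,HH} is false
\cite[Section 3]{Boe}. The proof in \cite{Boe} carries the tree factorial
through the sewing argument by means of a concavity estimate, which is the
source of the large constant. We separate sewing from factorial decay. There are
three steps.
\begin{enumerate}
\item We prove a bound with no factorial. Each remainder is split according to
its exact degree, so that only degree $N+1$ costs a factor $1/\eps$.
\item We recover the factorial by cutting the time interval into about
$\gamma|\tau|$ parts. As in \cite{Lyons94}, the gain arises because a high
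power of $t$ is concentrated near the right endpoint.
\item For the lower bounds, different branches need oscillations of different
frequencies, at the same time and in the same coordinates. We superpose these
oscillations with independent complex coefficients and estimate the Mahler
measure of $X_{0,1}(\tau)$. This measure is multiplicative, and it does not
increase when a coefficient is set to zero. Each branch can therefore discard
the oscillations intended for the others.
\end{enumerate}

\section{Rooted trees: notation and terminology}

We picture the root at the top, and identify a set of vertices with the forest
it induces. Functions on trees are extended multiplicatively to forests, with
value $1$ on the empty forest. Removing a trunk does not change $h$ on the
remaining vertices. A \emph{partition} of $\tau$ always means a partition into
connected sets. It is determined by the edges it cuts, so there are
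$2^{|\tau|-1}$ partitions. For each of them, the sum of $m$ over the parts is at
most $m(\tau)$.

The \emph{class} of a vertex $v$ is $\lfloor\log_2h(v)\rfloor$. A \emph{strand}
is a maximal connected set of vertices of one class. A vertex has at most one
child of its own class, so each strand is a descending path, along which $h$
varies by a factor less than $2$. The subtrees descending from distinct strands
of class $k$ are disjoint, so there are at most $2^{-k}|\tau|$ such strands.
Thus
\begin{equation}\label{strands}
\sum_{\text{strands }P}\sqrt{h(P)}\le|\tau|\sum_{k\ge0}2^{-k}2^{(k+1)/2}
\le5|\tau|.
\end{equation}

If $\|X\|\le A$ with $A>0$, and $s<t$, then
\[
(u,v)\mapsto\big(A(t-s)^\gamma\big)^{-|\tau|}X_{s+u(t-s),\,s+v(t-s)}(\tau)
\]
is a branched rough path of norm at most $1$. We call this \emph{scaling}. From
now on $c$ and $C$ denote positive absolute constants, which may change from
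line to line. In particular they do not depend on $\gamma$.

\section{An exponential bound with an absolute constant}

In this section and the next, sums over $\sigma$ and $\rho$ run over trunks.
Our aim is the following estimate.

\begin{lem}[Exponential bound]\label{exp}
If $\|X\|\le1$, then
\[
|X_{s,t}(\tau)|\le(3e)^{|\tau|}\eps^{-m(\tau)}(t-s)^{\gamma|\tau|}.
\]
\end{lem}

Define two functions on trees. Put $q(\tau)=1$ for $|\tau|\le N$, and
\[
q(\tau)=\frac1{2^{\gamma|\tau|}-2}\sum_{1\le|\sigma|\le N}q(\tau\setminus\sigma)
\quad(|\tau|>N),\qquad
a(\tau)=\sum_{\rho\ne\emptyset}a(\tau\setminus\rho)\,q(\rho).
\]
The first is Gubinelli's recursion \cite[Section 7]{Gub10}, with the sum
restricted to small trunks. The next lemma is a graded form of the dyadic
sewing argument \cite{Gub04,FP}.

\begin{lem}[Graded remainder estimate]\label{sew}
Let $\|X\|\le1$, write $Y_u=X_{0,u}$, and set
\[
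R_{u,v}(\tau)=Y_v(\tau)-\sum_{|\rho|\le N}Y_u(\tau\setminus\rho)X_{u,v}(\rho).
\]
Then, for every tree $\tau$, we have $|Y_u(\tau)|\le a(\tau)$ and
\begin{equation}\label{rem}
|R_{u,v}(\tau)|\le\sum_{|\rho|>N}a(\tau\setminus\rho)\,q(\rho)\,
(v-u)^{\gamma|\rho|}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|\tau|$. If $|\tau|\le N$, then $R(\tau)=0$ and
$|Y_u(\tau)|\le1\le a(\tau)$. Let $|\tau|>N$. Since $Y_u(\tau)=R_{0,u}(\tau)$,
it suffices to prove \eqref{rem}. For $u\le v\le w$ put
$\delta R=R_{u,w}(\tau)-R_{u,v}(\tau)-R_{v,w}(\tau)$. Applying \eqref{chen} to
each $X_{u,w}(\rho)$ gives
\[
\delta R=\sum_{1\le|\sigma|\le N}X_{v,w}(\sigma)\Big[Y_v(\tau\setminus\sigma)
-\sum_{\rho\supseteq\sigma,\ |\rho|\le N}
Y_u(\tau\setminus\rho)X_{u,v}(\rho\setminus\sigma)\Big].
\]
If $\tau_1,\dots,\tau_k$ are the components of $\tau\setminus\sigma$, then
\[
Y_v(\tau\setminus\sigma)=\prod_{i=1}^k\Big(R_{u,v}(\tau_i)
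+\sum_{|\rho_i|\le N}Y_u(\tau_i\setminus\rho_i)X_{u,v}(\rho_i)\Big).
\]
Trunks $\rho\supseteq\sigma$ of $\tau$ correspond bijectively to families of
trunks $\rho_i$ of the $\tau_i$. When the product is expanded, the sum
subtracted in the bracket cancels exactly the terms with no factor $R$ and with
$|\sigma|+\sum|\rho_i|\le N$. By induction, the other terms have total absolute
value at most
\[
\sum_{\rho\supseteq\sigma,\ |\rho|>N}a(\tau\setminus\rho)\,
q(\rho\setminus\sigma)\,(v-u)^{\gamma(|\rho|-|\sigma|)}.
\]
Take $v=(u+w)/2$ and sum over $\sigma$. By the definition of $q$,
\[
|\delta R|\le\sum_{|\rho|>N}a(\tau\setminus\rho)\,q(\rho)\,
(1-2^{1-\gamma|\rho|})(w-u)^{\gamma|\rho|}.
\]
By \eqref{chen}, $R_{u,w}(\tau)=O((w-u)^{1+\eps})$ uniformly. So the sum of
$R(\tau)$ over the $2^j$ equal subintervals of $[u,w]$ tends to zero, and
$R_{u,w}(\tau)$ is the sum of $\delta R$ over all successive bisections. In
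generation $j\ge0$, the term indexed by $\rho$ acquires the factor
$2^{j(1-\gamma|\rho|)}$. Summing over $j$ gives \eqref{rem}.
\end{proof}

\begin{proof}[Proof of the exponential bound, Lemma \ref{exp}]
Unfolding the recursion writes $q(\tau)$ as a sum over certain partitions of
$\tau$. Each term is a product of factors $(2^{\gamma h(v)}-2)^{-1}$ over
distinct vertices $v$ with $h(v)>N$. If $h(v)=N+1+k$, then
$2^{\gamma h(v)}-2\ge\eps+k\gamma$. The factor is therefore at most $1/\eps$
for $k=0$, at most $(N+1)/k$ for $1\le k\le N$, and at most $1$ for $k>N$.

A vertex with $N<h(v)\le2N+1$ has at most one child with $h>N$. These vertices
therefore form disjoint maximal paths, on each of which $h$ is injective. One
such path contributes at most $\eps^{-1}(N+1)^N/N!\le e^{N+1}/\eps$. The
subtrees descending from these paths are disjoint and each contains a block, so
there are at most $m(\tau)$ paths. It follows that
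\[
q(\tau)\le2^{|\tau|-1}e^{|\tau|}\eps^{-m(\tau)}.
\]
Now $a(\tau)$ is the sum, over all partitions, of the product of $q$ over the
parts. A partition with $j$ uncut edges contributes at most
$2^je^{|\tau|}\eps^{-m(\tau)}$. Hence
$a(\tau)\le3^{|\tau|-1}e^{|\tau|}\eps^{-m(\tau)}$. Lemma \ref{sew} and scaling
complete the proof.
\end{proof}

\section{From the exponential bound to factorial decay}

Define a function on trees by
\begin{equation}\label{F}
F(\tau)=\sum_{\sigma\ne\emptyset}(3e^2)^{|\sigma|}\,\eps^{-m(\sigma)}\,
|\tau|^{-\gamma|\sigma|}\,F(\tau\setminus\sigma).
\end{equation}

\begin{lem}[Subdivision estimate]\label{subdiv}
If $\|X\|\le1$, then $|X_{s,t}(\tau)|\le F(\tau)(t-s)^{\gamma|\tau|}$.
\end{lem}

\begin{proof}
We use induction on $n=|\tau|$, and by scaling we may take $[s,t]=[0,1]$. Let
$r=\lceil\gamma n\rceil$ and $t_j=j/r$. By \eqref{chen},
\[
X_{0,1}(\tau)=\sum_{\sigma\ne\emptyset}\sum_{j=0}^{r-1}
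X_{0,t_j}(\tau\setminus\sigma)X_{t_j,t_{j+1}}(\sigma).
\]
By induction and Lemma \ref{exp}, a trunk with $|\sigma|=k$ contributes at most
\[
F(\tau\setminus\sigma)(3e)^k\eps^{-m(\sigma)}r^{-\gamma k}
\sum_{j=0}^{r-1}t_j^{\gamma(n-k)},
\]
where $0^0=1$. Comparison with an integral bounds the last sum by
\[
\frac r{\gamma(n-k)+1}\le\frac{\gamma n+1}{\gamma(n-k)+1}\le1+\gamma k
\le e^{\gamma k}.
\]
Finally $e^{\gamma k}r^{-\gamma k}\le(e/\gamma)^{\gamma k}n^{-\gamma k}
\le e^kn^{-\gamma k}$, because $\gamma(1-\log\gamma)\le1$.
\end{proof}

\section{Rough paths generated by Lipschitz drivers}

We turn to the lower bounds. Our examples are Lipschitz versions of the smooth
rough paths of \cite{BFPP}. A \emph{driver} is a family of Lipschitz functions
$x^\sigma:[0,1]\to\mathbb C$, indexed by the labelled trees with
$1\le|\sigma|\le N$. Its \emph{lift} is
\begin{equation}\label{lift}
X_{s,t}(\tau)=\sum_\pi\int\prod_{\sigma\in\pi}\dot x^\sigma(u_\sigma)\,
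\dd u_\sigma .
\end{equation}
Here $\pi$ runs over the partitions of $\tau$ into parts of at most $N$
vertices, which we call \emph{cells}. The integral is over $u_\sigma\in[s,t]$,
with $u_\sigma<u_{\sigma'}$ whenever $\sigma$ is attached below $\sigma'$. The
cells with $u_\sigma>u$ form a trunk, which proves \eqref{chen}. Each $\pi$ has
at least $\gamma|\tau|$ cells, so the lift of a real driver is a
$\gamma$-branched rough path. We write $X_I$ for $X_{s,t}$ when $I=[s,t]$, and
$\bullet_0$ for the single vertex with label $0$.

\begin{lem}[Norm of a lift]\label{norm}
Let $A\ge1$ and let $x$ be a driver with $d$ labels. Suppose that each
$x^\sigma$ is $\gamma|\sigma|$-H\"older with constant $A$, and is also
$A$-Lipschitz unless $|\sigma|=N$ or $\sigma=\bullet_0$. Then for every
labelled tree $\tau$,
\[
|X_{0,1}(\tau)|\le(20A)^{|\tau|}M_{\gamma,d}(\tau).
\]
\end{lem}

\begin{proof}
Suppose first that $x$ is real. We claim that $\|X\|\le4A$. Fix $s<t$, and put
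$R=A(t-s)^\gamma$ and $g=(x^{\bullet_0}-x^{\bullet_0}(s))/R$, so that
$|g|\le1$ on $[s,t]$. If $0$ is not a label, take $g=0$. For a Lipschitz
function $f$ on $[s,t]$ let
\[
\|f\|_*=\inf\Big\{\sum_k\Big(|f_k(s)|+\int_s^t|\dot f_k|\Big):
f=\sum_{k\ge0}f_kg^k\Big\},
\]
the infimum being over finite sums with Lipschitz coefficients. This norm is
submultiplicative and dominates the supremum norm. The identity
\[
(k+1)\int_s^\cdot f_kg^k\,\dd g=f_kg^{k+1}-\int_s^\cdot g^{k+1}\,\dd f_k
\]
shows that $\|\int_s^\cdot f\,\dd x^{\bullet_0}\|_*\le2R\|f\|_*$. For an
$A$-Lipschitz component,
\[
\Big\|\int_s^\cdot f\,\dd x^\sigma\Big\|_*\le A(t-s)\|f\|_*
\le R^{|\sigma|}\|f\|_*.
\]
Let $|\tau|\le N$. The term of \eqref{lift} with one cell is at most
$R^{|\tau|}$. Every other term is built from products and these two kinds of
integral, so it is at most $(2R)^{|\tau|}$. There are $2^{|\tau|-1}$ terms,
which proves the claim.

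For complex $x$ and any $\tau$, let $P(\lambda)$ be the value of
$X_{0,1}(\tau)$ for the driver
$\operatorname{Re}x+\lambda\operatorname{Im}x$. This is a polynomial of degree
at most $n=|\tau|$. By the claim and scaling,
$|P|\le(8A)^nM_{\gamma,d}(\tau)$ on $[-1,1]$. The maximum principle for
$z^nP((z+z^{-1})/2)$ gives Bernstein's inequality
$|P(\mathrm i)|\le(1+\sqrt2)^n\max_{[-1,1]}|P|$, and the lemma follows.
\end{proof}

The \emph{Mahler measure} \cite{Mahler} of a Laurent polynomial $P$ in finitely
many variables is $\mm(P)=\exp\int\log|P|$. Here the variables are independent
and uniform on the unit circle, and $\mm(0)=0$. Clearly
$\mm(PQ)=\mm(P)\mm(Q)$, and $\mm(P)$ is at most the maximum of $|P|$ on the
torus. If $P=\sum_{k=0}^nP_k\xi^k$, where the $P_k$ do not involve $\xi$, then
Jensen's formula in $\xi$ gives
\begin{equation}\label{jensen}
\mm(P)\ge\max\{\mm(P_0),\mm(P_n)\}.
\end{equation}

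\section{Two systems of atoms}

Both parts of Theorem \ref{lower} follow from one induction, applied to two
families of elementary drivers. We first list the properties that the induction
needs.

Fix $D\in\{N,N+1\}$. A \emph{grouping} of a tree is a partition into
\emph{full groups}, which have $D$ vertices, and \emph{short groups}, which have
fewer. A \emph{piece} is a connected union of groups. Contracting each group of
a piece $S$ to a vertex gives a tree $\bar S$. If $\bar S$ has $k$ vertices, it
has $k!/\bar S!$ orderings in which children precede parents. Equivalently, the
corresponding subset of $[0,1]^k$ has volume $1/\bar S!$.

An \emph{atom} is a driver $\phi$ that is a Laurent polynomial in a variable
$\zeta$. It is \emph{inactive} where its time derivative vanishes. For a finite
set $\cA$ of atoms, let $X^\cA$ be the lift of
\begin{equation}\label{sum}
x^\sigma=\sum_{\phi\in\cA}\xi_\phi^{|\sigma|}\,\phi^\sigma(\zeta_\phi),
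\end{equation}
where each atom has its own variables $\xi_\phi$ and $\zeta_\phi$. Setting
$\xi_\phi=0$ deletes $\phi$. By \eqref{jensen},
\begin{equation}\label{mono}
\mm(X^{\cA}_{s,t}(\tau))\ge\mm(X^{\cA'}_{s,t}(\tau))
\qquad\text{whenever }\cA\supseteq\cA'.
\end{equation}

\begin{defn}
Let $G\ge1$, and let $b\ge4$ be a power of $2$ with $b^{|D\gamma-1|}\le4$. We
allow $b=\infty$ if $D\gamma=1$. A \emph{system of atoms} with parameters
$(D,G,b)$ provides, for each \emph{type} $i\in\{1,2\}$:
\begin{itemize}
\item a rule for labelling the vertices of any piece;
\item a \emph{slow atom} on each dyadic interval $I\subseteq[0,1]$, inactive
outside $I$;
\item a \emph{fast atom} on each dyadic interval $I\subseteq[0,1]$ such that
$|I|$ is a power of $1/b$ and the translate $I+3|I|$ lies in $[0,1]$, inactive
outside $I\cup(I+3|I|)$.
\end{itemize}
These must have the following properties.
\begin{enumerate}
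\item[(A1)] For variables on the unit circle, every driver \eqref{sum}
satisfies the hypothesis of Lemma \ref{norm} with an absolute constant $A$.
\item[(A2)] If $\phi$ has type $i$, then $\phi^\sigma=0$ whenever $\sigma$
contains a label that the rule of the other type can give to the root of a
piece.
\item[(A3)] Let $\phi$ be an atom on $I$. Let $S$ be a piece with $k\le b^4$
groups, of which $k'$ are full, labelled according to the type of $\phi$. Then
$\phi(S):=\mm(X_I^{\{\phi\}}(S))$ satisfies
\begin{align*}
\phi(S)&\ge c^{|S|}G^{k'}|I|^{4k}/\bar S!&&\text{if $\phi$ is slow},\\
\phi(S)&\ge c^{|S|}G^{k}|I|^{D\gamma k}/\bar S!&&
\text{if $\phi$ is fast and $k'=k$}.
\end{align*}
\end{enumerate}
\end{defn}

In the rest of the paper $\beta=N\gamma\in(\frac12,1]$.

\begin{lem}[Straight atoms]\label{straight}
For every $\gamma$ there is a system of atoms with two labels, $D=N$ and $G=1$.
\end{lem}

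\begin{proof}
Take $b=2^{\lceil1/(1-\beta)\rceil}$, so that $2\le b^{1-\beta}\le4$ and
$b^\beta\ge2$. If $\beta=1$, take $b=\infty$; there are then no fast atoms.
Give every vertex of a piece of type $i$ the label $i$. Let $e_{i,j}$ be the
indicator of the set of trees with $j$ vertices, all labelled $i$. The slow and
fast atoms of type $i$ start from zero and have derivatives
\[
|I|\,1_I\sum_{j=1}^Ne_{i,j}\qquad\text{and}\qquad
|I|^{\beta-1}\big(1_I-1_{I+3|I|}\big)\,e_{i,N}
\]
respectively. They do not involve $\zeta$. Property (A2) is clear.

In each component of \eqref{sum}, the slow atoms have total speed at most
$\sum_{k\ge0}2^{-k}=2$. The fast atoms of a fixed length $\ell$ add up to
$\ell^\beta f$, where $|f|\le3$ and $|\dot f|\le2/\ell$. By Lemma \ref{lac} in
the Appendix, the sum over all lengths is $\beta$-H\"older with constant $24$.
This proves (A1).

For (A3), set $\xi_\phi=1$. On $I$ all terms of \eqref{lift} are nonnegative.
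The partition into groups contributes $|I|^{2k}/\bar S!$ for a slow atom, and
$|I|^{\beta k}/\bar S!$ for a fast atom.
\end{proof}

The second system produces the factors $1/\eps$. Like the classical examples at
the threshold of Young integration \cite{Young}, it uses lacunary sums. Let
$\Lambda$ be the $1$-periodic function equal to $4|t-\frac12|-1$ on $[0,1]$,
and let $L=\lceil1/\eps\rceil$. For a dyadic interval $J$ of length
$2^{-k_0}$, define
\[
g_J(t)=1_J(t)\sum_k2^{-k\gamma}\big(\Lambda(2^kt)-1\big),\qquad
y_J(t)=\int_0^t1_J(u)\sum_k2^{k(1-\beta)}\Lambda(2^ku)\,\dd u,
\]
with sums over $k_0\le k<k_0+L$. Both functions are Lipschitz and vanish
outside the interior of $J$. By Lemma \ref{arealem} in the Appendix,
\begin{equation}\label{area}
\int_Jg_J\,\dd y_J\ge\frac{|J|^{1+\eps}}{6\eps}.
\end{equation}

\begin{lem}[Oscillating atoms]\label{osc}
If $\eps\le\gamma/2$, there is a system of atoms with seven labels, $D=N+1$ and
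$G=1/\eps$.
\end{lem}

\begin{proof}
Take $b=2^L\ge4$, so that $b^\eps\le4$, and put $K=b^4$. The labels are $0$
together with three \emph{colours} for each of the two types. Fix a type and
call its colours $a_1,a_2,a_3$. In a piece $S$ of this type, the root of a full
group gets $a_1$ or $a_2$ according to the parity of the depth of that group in
$\bar S$. The root of a short group gets $a_3$, and all other vertices get $0$.
Let $e_0$ be the indicator of $\bullet_0$. Let $e_{a,j}$ now be the indicator
of the set of trees with $j$ vertices, with root labelled $a$ and all other
vertices labelled $0$.

Divide $I$ into $4K$ equal \emph{slots} $J_1,\dots,J_{4K}$, numbered from left
to right. They form $K$ \emph{rounds} of four consecutive slots. The fast atom
on $I$ is
\begin{equation}\label{train}
\gamma\sum_{r=1}^2\ \sum_{p\equiv r\ (\mathrm{mod}\ 4)}
\big(\zeta^{4K-p}g_{J_p}e_0+\zeta^{p-4K}y_{J_p}e_{a_r,N}\big).
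\end{equation}
For the slow atom, add to \eqref{train} the driver whose derivative is
$\sum_{j\le N}e_{a_3,j}$ on the slots with $p\equiv3\pmod4$ and zero elsewhere,
and multiply the result by $|I|$. Property (A2) is clear.

We check (A1). Atoms of the same kind, type and length are active on disjoint
intervals, and they use $L$ consecutive values of the frequency index $k$. For
fast atoms of different lengths these ranges of $k$ are disjoint. For slow
atoms the factors $|I|$ have sum at most $2$ over all lengths. So each
oscillating component of \eqref{sum} has the form
$\gamma\sum_k2^{-k\alpha}f_k$, where
\[
|f_k(t)-f_k(s)|\le C\min(1,2^k|t-s|).
\]
Here $\alpha=\gamma$ for $e_0$, and $\alpha=\beta$ for $e_{a_1,N}$ and
$e_{a_2,N}$. Since $\gamma\le\beta=1+\eps-\gamma\le1-\gamma/2$, Lemma \ref{lac}
shows that this component is $\alpha$-H\"older with an absolute constant. The
other components are $2$-Lipschitz.

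For (A3), set $\xi_\phi=1$ and split each term of \eqref{lift} according to the
slots containing the times $u_\sigma$. In a nonzero term, each cell is either
$\bullet_0$ or a coloured root with some $0$-labelled descendants. So each cell
lies inside one group, and we can count the power of $\zeta$ group by group.
\begin{itemize}
\item A short group consists of one cell of colour $a_3$ and some cells
$\bullet_0$. Its power is nonnegative, and is zero only if the group is a
single cell.
\item A full group consists of a cell with $N$ vertices in a slot $J_p$ and a
cell $\bullet_0$ in a slot $J_{p'}$ with $p'\le p$. Its power is $p-p'\ge0$.
\end{itemize}
Thus $X_I^{\{\phi\}}(S)$ is a polynomial in $\zeta$. By \eqref{jensen}, it
suffices to bound its constant term from below.

In the constant term, each group lies in a single slot of its own colour.
Adjacent full groups have different colours, so they lie in different slots.
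The integral factorises over slots, and over connected components within a
slot. In \eqref{train}, each full group gives a factor
$\gamma^2\int g_{J_p}\dd y_{J_p}>0$ for each choice of its cell $\bullet_0$.
The short groups also give positive factors. Hence all contributions are
nonnegative.

Keep only the placements in which the $k$ groups lie in distinct rounds, with
children before parents. Their number is
\[
\binom Kk\frac{k!}{\bar S!}\ge\frac{(K/e)^k}{\bar S!}.
\]
By \eqref{area} and $(4K)^\eps\le C$, a full group contributes at least
$c\gamma^2|I|^{1+\eps}/(K\eps)$ to a fast atom, and $|I|^2$ times this to a
slow atom. A short group contributes $|I|^2/(4K)$ to a slow atom. Since
$\gamma\ge2^{-(N+1)}$ and $D\gamma=1+\eps\le2$, property (A3) follows.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Unfolding \eqref{F} gives
\[
F(\tau)=(3e^2)^{|\tau|}\sum_{\text{partitions }\pi}\
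\prod_{S\in\pi}\eps^{-m(S)}h(S)^{-\gamma|S|},
\]
where $h$ is computed in $\tau$. Given $\pi$, choose a packing with $m(S)$
blocks inside each part $S$. Since $h(v)\le h(S)$ for $v\in S$, the product
over $\pi$ is at most the weight in \eqref{W} of the union of these packings.
Hence $F(\tau)\le(6e^2)^{|\tau|}W_\gamma(\tau)$. As $6e^2<45$, the theorem
follows from Lemma \ref{subdiv} and scaling.
\end{proof}

For the lower bounds we fix a system of atoms and remove one piece at a time.

\begin{lem}[Removing a piece]\label{peel}
Let $S$ be a piece of type $i$ that contains the root of a labelled tree
$\tau$. Suppose that the root of each component of $\tau\setminus S$ is the
root of a piece of the other type. Let $\phi\in\cA$ be an atom of type $i$ on
$I=[u,v]$, and let $t\ge v$. Assume that $\phi$ is the only atom of $\cA$
active on $I$, and that no atom of $\cA$ of type $i$ is active on $[v,t]$. Then
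\[
\mm(X^\cA_{0,t}(\tau))\ge\phi(S)\prod_{\tau'}\mm(X^\cA_{0,u}(\tau')),
\]
where $\tau'$ runs over the components of $\tau\setminus S$.
\end{lem}

\begin{proof}
By (A2), $X^\cA_{v,t}$ vanishes on every nonempty trunk, and $X^\cA_{u,v}$
vanishes on every trunk not contained in $S$. So \eqref{chen} gives
\[
X^\cA_{0,t}(\tau)=X^\cA_{0,v}(\tau)=\sum_{\text{trunks }\sigma\subseteq S}
X^\cA_{0,u}(\tau\setminus\sigma)\,X^{\{\phi\}}_I(\sigma).
\]
The first factor does not involve $\xi_\phi$, and the second is homogeneous of
degree $|\sigma|$ in $\xi_\phi$. Only $\sigma=S$ has the top degree $|S|$.
Apply \eqref{jensen} and the multiplicativity of $\mm$.
\end{proof}

In a grouping, the groups whose roots lie in one strand form a sequence, each
attached below the previous one. We call their union a \emph{chain}. A grouping
is \emph{admissible} if in each chain all groups except possibly the top one
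are full. For a tree with a grouping, put
\[
V(\tau)=G^{\#\{\text{full groups}\}}\prod_{\text{groups }\Gamma}
h(\Gamma)^{-\gamma|\Gamma|}.
\]

\begin{lem}[Main induction]\label{main}
Given a system of atoms with $d$ labels and an admissible grouping of $\tau$,
we have $M_{\gamma,d}(\tau)\ge c^{|\tau|}V(\tau)$.
\end{lem}

\begin{proof}
We prove the following by induction on $n=|\tau|$, with an absolute constant
$C_0$. Let $T\in(0,1]$ and $i\in\{1,2\}$. Then $\tau$ can be divided into
pieces and labelled, with root piece of type $i$, so that some finite set $\cA$
of atoms inactive outside $[0,T]$ satisfies
\begin{equation}\label{ind}
\mm(X^\cA_{0,T}(\tau))\ge T^{4n}\,V(\tau)\prod_{\text{chains }Q}
\exp\big(-C_0(|Q|+\sqrt{h(Q)})\big).
\end{equation}
With $T=1$, the lemma then follows from \eqref{strands}, (A1) and Lemma
\ref{norm}.

\emph{Case 1: $n<b^4$.} Take $\tau$ as one piece, and use the slow atom on the
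dyadic interval $[0,\ell]$ with $T/2<\ell\le T$. Since
$\bar\tau!\le\prod_\Gamma h(\Gamma)$, (A3) gives the lower bound
\[
c^n\,T^{4n}\,G^{\#\{\text{full groups}\}}\prod_\Gamma h(\Gamma)^{-1}.
\]
For a full group, $h(\Gamma)^{-1}\ge4^{-4}h(\Gamma)^{-D\gamma}$. A short group
is the top group of a chain $Q$, and $h(\Gamma)^{-1}\ge\exp(-\sqrt{h(Q)})$.
This gives \eqref{ind}.

\emph{Case 2: $n\ge b^4$.} Let $Q$ be the chain containing the root, and let
$r$ be its number of groups. Choose a power $\ell$ of $1/b$ such that
$\lambda=\ell n/T$ lies in $[1,b)$. Put
\[
j=\lceil8\lambda\rceil\le9\lambda\le b^4,\qquad r=r_0+kj,\quad1\le r_0\le j.
\]
From the top down, cut $Q$ into a piece $S_0$ of $r_0$ groups and pieces
$S_1,\dots,S_k$ of $j$ full groups each. Give them alternating types, starting
with $i$.

Let $I_0$ be the last dyadic interval of length $\ell$ with
$I_0+\ell\subseteq[0,T]$. Put $I_p=I_0-2p\ell$ and $T'=\min I_k$. These
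intervals fit inside $[0,T]$, because
\[
1-\frac{T'}T\le\frac{(2k+3)\lambda}n\le\frac{r/4+3b}n\le\frac12.
\]
In particular,
\begin{equation}\label{time}
(T'/T)^{4n}\ge e^{-2r-24b}.
\end{equation}
Let $\phi_0$ be the slow atom on $I_0$, and let $\phi_p$ be the fast atom on
$I_p$ for $1\le p\le k$, where each $\phi_p$ has the type of $S_p$.

Each component $\tau'$ of $\tau\setminus Q$ inherits an admissible grouping,
whose chains are chains of $\tau$. Apply the induction hypothesis to $\tau'$,
with time $T'$ and with the type opposite to that of the piece to which $\tau'$
is attached. This gives a labelling of $\tau'$ and a set $\cA_{\tau'}$. Let
$\cA$ be the union of $\{\phi_0,\dots,\phi_k\}$ and all the $\cA_{\tau'}$.

Put $t_0=T$ and $t_p=\min I_{p-1}$ for $p\ge1$. The only atom of $\cA$ active
on $I_p$ is $\phi_p$. The only one that can be active on $[\max I_p,t_p]$ is
$\phi_{p+1}$, on $I_{p+1}+3\ell=I_p+\ell$, and it has the other type. So we may
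apply Lemma \ref{peel} for $p=0,\dots,k$ in turn, to the subtree descending
from the root of $S_p$ and the time $t_p$. Each component $\tau'$ of
$\tau\setminus Q$ is left with a factor $\mm(X^\cA_{0,u}(\tau'))$, where
$u\ge T'$. In that factor, use \eqref{mono} to replace $\cA$ by $\cA_{\tau'}$,
whose atoms are inactive after $T'$. We obtain
\begin{equation}\label{product}
\mm(X^\cA_{0,T}(\tau))\ge\prod_{p=0}^k\phi_p(S_p)\prod_{\tau'}
\mm\big(X^{\cA_{\tau'}}_{0,T'}(\tau')\big).
\end{equation}

Each $\bar S_p$ is a path, so $\bar S_0!=r_0!\le n^{r_0}$ and
$\bar S_p!=j!\le j^j$ for $p\ge1$. Moreover
\[
\frac{\ell^{D\gamma}}j\ge\frac{\lambda^{D\gamma-1}}9\Big(\frac Tn\Big)^{D\gamma}
\ge\frac1{36}\Big(\frac Tn\Big)^{D\gamma},\qquad
\frac{\ell^{4r_0}}{r_0!}\ge T^{4r_0}n^{-5r_0}\ge T^{4|S_0|}n^{-45b}.
\]
Every group $\Gamma\subseteq Q$ has $h(\Gamma)\ge n/2$. Hence (A3) gives
\[
\prod_{p=0}^k\phi_p(S_p)\ge c^{|Q|}n^{-45b}\,T^{4|Q|}\,
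G^{\#\{\text{full groups in }Q\}}\prod_{\Gamma\subseteq Q}
h(\Gamma)^{-\gamma|\Gamma|}.
\]
Insert this, \eqref{time} and the induction hypothesis into \eqref{product}.
Since $r\le|Q|$ and $b\le n^{1/4}$, the factor $c^{|Q|}n^{-45b}e^{-2r-24b}$ is
at least $\exp(-C_0(|Q|+\sqrt n))$ for a large absolute $C_0$. As $h(Q)=n$,
this proves \eqref{ind}.
\end{proof}

It remains to find an admissible grouping that realises $W_\gamma$.

\begin{lem}[Rearranging a packing]\label{repack}
Let $\eps<1$, $D=N+1$ and $G=1/\eps$. Every tree has an admissible grouping
with $V(\tau)\ge2^{-|\tau|}W_\gamma(\tau)$.
\end{lem}

\begin{proof}
In \eqref{W}, round each value of $h$ down to a power of $2$. Choose a packing
that maximises this rounded weight and, subject to that, the sum of $h$ over
the uncovered vertices.

Suppose a block $B$ has its root in a strand $P$, and an uncovered vertex
$u\in P$ has its parent in $B$. If $B\not\subseteq P$, then $B$ has a leaf
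outside $P$, of smaller class than $u$. Exchanging this leaf for $u$ increases
the rounded weight. If $B\subseteq P$, exchanging the root of $B$ for $u$
preserves the rounded weight and increases the sum. Both are impossible.

So the uncovered vertices of $P$ lie above all blocks rooted in $P$. Any other
block meets $P$ in a top segment, if at all. The uncovered vertices of $P$
therefore form a path. This path has at most $N$ vertices, since otherwise we
could add a block and gain a factor $1/\eps$.

Take the blocks as full groups and the nonempty uncovered paths as short
groups. This grouping is admissible. With $h$ rounded, $V(\tau)$ equals the
rounded weight of the packing, which is at least $W_\gamma(\tau)$. Undoing the
rounding costs at most $2^{|\tau|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Cut each strand, from the bottom up, into paths of $N$ vertices and at most one
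shorter path. This is an admissible grouping with $D=N$. Since
$h(\Gamma)\le2h(v)$ for $v\in\Gamma$, it has
$V(\tau)\ge2^{-|\tau|}\tau!^{-\gamma}$. Lemmas \ref{straight} and \ref{main}
give \eqref{low2}.

If $\eps>\gamma/2$, then $1/\eps<2(N+1)\le2^{N+1}$, and \eqref{low7} follows
from \eqref{low2} and \eqref{Wbounds}. If $\eps\le\gamma/2$, it follows from
Lemmas \ref{osc}, \ref{main} and \ref{repack}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
The upper bound follows from Theorem \ref{upper} and \eqref{Wbounds}. If
$\eps>\gamma/2$, then $\eps^{-1/(N+1)}\le2$, while the single vertex shows that
$C_{\gamma,d}\ge1$.

Let $\eps\le\gamma/2$ and $J=[0,1]$. In the notation of Lemma \ref{osc},
consider the driver $\gamma(g_Je_0+y_Je_{a_1,N})$. It uses two labels, and by
Lemma \ref{lac} it satisfies the hypothesis of Lemma \ref{norm} with an
absolute constant. Let $\tau$ be any tree with $N+1$ vertices, with root
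labelled $a_1$ and all other vertices labelled $0$. By \eqref{area},
$X_{0,1}(\tau)\ge\gamma^2/(6\eps)$. Hence $M_{\gamma,2}(\tau)\ge c^{N+1}/\eps$,
which gives the lower bound.
\end{proof}

\section{Appendix: Lacunary sums}

\begin{lem}\label{lac}
Let $0<\alpha<1$ and $b>1$. If $|f_k(t)-f_k(s)|\le\min(1,b^k|t-s|)$ for all
$s,t$, then any finite sum $\sum_kb^{-k\alpha}f_k$ is $\alpha$-H\"older with
constant
\[
(1-b^{-\alpha})^{-1}+(1-b^{\alpha-1})^{-1}.
\]
For $b=2$ this is at most $2/\alpha+2/(1-\alpha)$.
\end{lem}

\begin{proof}
Split the sum according to whether $b^k|t-s|\ge1$, and sum the two geometric
series. The last assertion follows from $1-2^{-x}\ge x/2$ on $[0,1]$.
\end{proof}

\begin{lem}\label{arealem}
Inequality \eqref{area} holds for every dyadic interval $J$.
\end{lem}

\begin{proof}
On $[0,1]$ the function $\Lambda$ has mean zero and is symmetric about
$\frac12$, so it is orthogonal to affine functions. Also
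$\int_0^1\Lambda^2=\frac13$. For $j<k$, the function $\Lambda(2^jt)$ is affine
on each dyadic interval of length $2^{-k}$. Hence the functions
$\Lambda(2^kt)$, $k\ge k_0$, are orthogonal on $J$ to each other and to
constants. Since $\gamma+\beta=1+\eps$ and $(L-1)\eps<1$,
\[
\int_Jg_J\,\dd y_J=\frac{|J|}3\sum_{k=k_0}^{k_0+L-1}2^{-k\eps}
\ge\frac{L\,|J|^{1+\eps}}6\ge\frac{|J|^{1+\eps}}{6\eps}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFPP} C. Bellingeri, P. K. Friz, S. Paycha, R. Prei\ss, Smooth rough
paths, their geometry and algebraic renormalization, \emph{Vietnam J. Math.} 50
(2022).
\bibitem{Boe} H. Boedihardjo, Decay rate of iterated integrals of branched
rough paths, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018),
945--969; arXiv:1501.05641.
\bibitem{BC} H. Boedihardjo, I. Chevyrev, An isomorphism between branched and
geometric rough paths, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55
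(2019), 1131--1148.
\bibitem{BG} H. Boedihardjo, X. Geng, The tail asymptotics of the Brownian
signature, arXiv:1609.08111.
\bibitem{BGS} H. Boedihardjo, X. Geng, N. P. Souris, Path developments and tail
asymptotics of signature for pure rough paths, arXiv:1811.12170.
\bibitem{CEMM} C. Curry, K. Ebrahimi-Fard, D. Manchon, H. Z. Munthe-Kaas,
Planarly branched rough paths and rough differential equations on homogeneous
spaces, arXiv:1804.08515.
\bibitem{FP} D. Feyel, A. de La Pradelle, Curvilinear integrals along enriched
paths, \emph{Electron. J. Probab.} 11 (2006), 860--892.
\bibitem{Gub04} M. Gubinelli, Controlling rough paths, \emph{J. Funct. Anal.}
216 (2004), 86--140.
\bibitem{Gub10} M. Gubinelli, Ramification of rough paths, \emph{J.
Differential Equations} 248 (2010), 693--721.
\bibitem{HK} M. Hairer, D. Kelly, Geometric versus non-geometric rough paths,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 207--251.
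\bibitem{HH} K. Hara, M. Hino, Fractional order Taylor's series and the
neo-classical inequality, \emph{Bull. Lond. Math. Soc.} 42 (2010), 467--477.
\bibitem{LG} N. Li, X. Gao, Exact signature tail asymptotics for pure rough
paths, arXiv:2606.30055.
\bibitem{Lyons94} T. Lyons, Differential equations driven by rough signals (I):
an extension of an inequality of L. C. Young, \emph{Math. Res. Lett.} 1 (1994),
451--464.
\bibitem{Lyons98} T. Lyons, Differential equations driven by rough signals,
\emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.
\bibitem{Mahler} K. Mahler, On some inequalities for polynomials in several
variables, \emph{J. London Math. Soc.} 37 (1962), 341--344.
\bibitem{Yang} D. Yang, A remainder estimate for branched rough differential
equations, \emph{Electron. Commun. Probab.} 27 (2022), 1--12.
\bibitem{Young} L. C. Young, An inequality of the H\"older type, connected with
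Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}

\end{document}
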